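Claude

*Autonomous unpublished manuscript*

**PACS Classification:** 79.20.Hx, 61.80.−x, 05.40.−a

# ELECTRON CASCADES IN DIAMOND AND OTHER SOLIDS: SPACE-TIME STATISTICS BY QUADRATURES

**Abstract:** The ionization cascade of a photoelectron is usually obtained by simulation, one material and one impact energy $E$ at a time. Here it is solved analytically for a class of models with Bethe–Mott collisions at high energy. Holes, Auger decay and losses to the lattice are allowed. Every joint moment of the times and positions of the ionizations is given by explicit quadratures, with an error smaller by a power of $E$. Continuous-slowing-down theory, by comparison, errs at relative order $1/\ln E$. The mean number of pairs is found to be $\alpha E+CH(E)$, where $H\sim E/\sqrt{\ln E}$ is a universal function. Unless the material constant $C$ vanishes, the Fano factor has no finite high-energy limit. The relative variance of the summed ionization times is asymptotically $0.163/\ln E$. For carbon, the sphericity of many pooled cascades tends to $0.96$, in line with earlier simulations of diamond. Single cascades remain strongly elongated, with a limiting sphericity below $0.19$.

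---

An X-ray photon absorbed in a light solid passes most of its energy to one photoelectron. The number, times and positions of the subsequent ionizations govern damage at free-electron lasers and the response of detectors. Ziaja, Szöke and Hajdu [1] simulated these cascades in diamond at 0.5–12 keV. They found saturation within about 100 fs and, after pooling 500 cascades, a nearly isotropic final cloud. Later simulations added ionization by holes [2] and treated other materials and energies [3–5]. The pair-creation energy is now also computed from first principles [6]. These results are numerical, and each holds for the cross sections and energies used.

The closest analytic work is the moment theory of Lewis [7] and Spencer [8]. It assumes continuous slowing down, and so omits both energy straggling and the transport of secondary electrons. Degradation theory [9,10] includes the discrete collisions, but its equations are usually solved numerically. It concludes that all cumulants of the yield are roughly proportional to $E$ [10].

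Here I retain the discrete collisions and the whole branching cascade. Theorem 1 gives the yield and Theorem 2 all joint space-time moments, up to power corrections. To my knowledge these theorems, and the fluctuation and shape laws drawn from them, are new. The tools have precedents. Mellin transforms are standard in shower theory [11], and treating a logarithm as a derivative in the Mellin variable is familiar from QCD [12]. Moment recursions, and the distinction between single and averaged cascades, were developed for ion collision cascades with power-law cross sections [13].

The medium is infinite, homogeneous and isotropic. Electrons and holes move independently and fly freely between collisions, which occur at exponentially distributed times. The energy of a hole is its depth below the valence band edge, and Auger decay counts as a collision. Electrons above a fixed energy $E_*$ are called *fast*, and all other carriers *slow*. A fast electron has speed $v\propto E^{1/2}$.

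Let $n_e$ be the electron density and $I$ the mean excitation energy. Energies are measured in units of $(2/\mathrm e)^{1/2}I=0.858\,I$. Put

$$\ell=\ln E,\qquad \gamma=\frac{\pi n_e e^4v}{E^2},\qquad m(x)=\frac1{x^2}+\frac1{(1-x)^2}-\frac1{x(1-x)} .\tag{1}$$

For a quantity $f$ attached to a collision of a fast electron, $[\![f]\!]$ denotes its mean accumulation per unit time, divided by $\gamma$. Fix $0<\delta<1$, and write $\sigma=1-\delta$ and $\epsilon=\ell E^{-\delta}$. There are four assumptions.

**(A1)** Carriers are created only in pairs. A collision never raises the total carrier energy, and lowers it by at least $E_g>0$ per pair created. Collision rates and speeds are bounded on bounded energy ranges.

**(A2)** For carriers in any bounded energy range, the time of the last ionization in their cascade has uniformly bounded moments of each order. This holds, for instance, if every carrier still able to ionize loses a fixed minimum energy at a rate bounded below.

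**(A3)** In a collision, a fast electron $(E,\Omega)$ loses $\omega=xE$, with $x\le2/3$, and leaves in the state $(E',\Omega')$. The products contain at most one fast electron $(W,\Omega'')$; put $W=0$ if there is none. The difference $\omega-W$ is bounded. The azimuth is uniform. In inelastic collisions the two directions have opposite azimuths, with $\cos\theta'=\sqrt{1-x}$ and $\cos\theta''=\sqrt x$. For large $E$ the inelastic collisions are distributed as

$$[\![f]\!]=\frac1E\int_{E_*}^{E/2}m\Big(\frac WE\Big)\bar f(W)\,dW+E\int_{\omega\le E/2}f\,(\ell\,dK_1+dK_0)+E\int f\,d\rho_E .\tag{2}$$

Here $\bar f$ is an average over a fixed distribution of the slow products and of $\omega-W$. The measures $K_0,K_1$ on the products do not depend on $E$, and

$$\int(\omega+\omega^{1+\delta})(|dK_0|+|dK_1|)<\infty,\qquad \int\omega\,|d\rho_E|=O(\epsilon).$$

**(A4)** The stopping power and the total deflection, elastic scattering included, have the Bethe and Rutherford forms

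$$[\![x]\!]=2\ell+O(\epsilon),\qquad [\![1-P_l(\cos\theta')]\!]=\kappa\,l(l+1)\ell+b_l+O(\epsilon),\tag{3}$$

with $\kappa\ge0$. The physical value is $\kappa=(Z+1)/4$, which is $7/4$ for carbon.

Equation (2) is Bethe's division [14] into Mott collisions, dipole collisions ($K_1$) and corrections. An example is the binary-encounter-Bethe cross section [15] of a shell with $N_j$ electrons and binding energy $B_j$,

$$\frac{d\sigma_j}{dW}=\frac{\pi e^4N_j}{E+\text{const}}\Big\{\frac1{(W+B_j)^2}+\frac1{(E-W)^2}-\frac1{(W+B_j)(E-W)}+B_j\ln\frac E{B_j}\Big[\frac1{(W+B_j)^3}+\frac1{(E-W)^3}\Big]\Big\},$$

where $0<W<(E-B_j)/2$ covers slow secondaries as well. Its $K_0$ and $K_1$ have densities $O(W^{-3})$, and $\int\omega|d\rho_E|=O(\ell/E)$. Together with screened Rutherford scattering it satisfies (2) and (3) for every $\delta<1$.

## Results

Two operators describe the cascade:

$$\mathcal PF=[\![F(E,\Omega)-F(E',\Omega')]\!],\qquad \mathcal GF=[\![F(W,\Omega'')]\!]-\mathcal PF ,$$

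where $F(W,\Omega'')=0$ if there is no fast secondary. All estimates refer to large $E$ and are uniform in $\Omega$.

**Lemma 1.** *Let $f(0)=0$ and $|f'(x)|\le cx^\eta$. Uniformly for $\eta$ in compact subsets of $(0,\infty)$,*

$$[\![f(x)]\!]=\int_0^{1/2}mf\,dx+O(\ell E^{-\min(\eta,\delta)}).\tag{4}$$

*Proof.* In the first term of (2), replacing $\omega/E$ by $W/E$ costs $O(E^{-1}\int_{E_*/E}^{1/2}x^{\eta-2}dx)$. Extending the integral to zero costs $O(E^{-\eta})$. In the second term use $|f|\le cx^{1+\min(\eta,\delta)}$. The third term is $O(\epsilon)$. ∎

Let $Y_l$ be a spherical harmonic. The azimuthal average of $Y_l(\Omega')$ is $P_l(\cos\theta')Y_l(\Omega)$. Write

$$(1-x)^sP_l-1=(P_l-1)-sx+f_{l,s},\qquad f_{l,s}=[(1-x)^s-1]P_l(\sqrt{1-x})+sx .$$

Since $f_{l,s}=O(x^2)$, Eqs. (3) and (4) give

$$\mathcal P[E^sY_l]=\Big[a_l(s)\ell+b_l-\int_0^{1/2}mf_{l,s}\,dx+O(\epsilon)\Big]E^sY_l,\qquad a_l(s)=2s+\kappa l(l+1).\tag{5}$$

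For $s>1$, replacing $W^s$ by $\omega^s$ costs $O(\omega+\omega E^{s-2})$ per collision, and $[\![\omega]\!]=O(\ell E)$. Lemma 1 with $\eta=s-1$ then gives, uniformly on compact subsets of $s>1$,

$$-\mathcal G[E^sY_l]=[a_l(s)\ell-\chi_l(s)]E^sY_l+O(\epsilon E^s+\ell E),\tag{6}$$

$$\chi_l(s)=-b_l+\int_0^{1/2}m\,[f_{l,s}+x^sP_l(\sqrt x)]\,dx .$$

For $l=0$ we have $b_0=0$, and the symmetry $m(x)=m(1-x)$ reduces the integral to

$$\chi_0(s)=1+\frac1{s-1}+(s+1)[\psi(s)-\psi(1)]-3s\ln2 ,\tag{7}$$

where $\psi$ is the digamma function. This formula also defines $\chi_0$ for $0<s<1$.

**Lemma 2.** *(a) If $F$ is locally bounded, $q>1$ and $\mathcal GF=O(\ell E^q)$, then $F=O(E^q)$.*

*(b) Let $E_1$ be large and $|f|\le c\ell E^\sigma$. For given bounded values on $E\le E_1$, the equation $\mathcal PF=f$ on $E>E_1$ has a unique locally bounded solution, and it is $O(E^\sigma)$. If the given values vanish, $|F|\le cE^\sigma/\sigma$.*

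*Proof.* (a) Above some $E_1$ we have $|\mathcal GF|\le c\ell E^q$ and, by (6), $-\mathcal GE^q\ge\ell E^q$. Put $\Lambda=[\![1]\!]$ and $\Theta=\sup_{E\le E_2}|F|/E^q$. From $\Lambda F=[\![F(E',\Omega')+F(W,\Omega'')]\!]-\mathcal GF$,

$$|F|/E^q\le\Theta-(\Theta-c)\,\ell/\Lambda\qquad(E_1<E\le E_2).$$

The ratio $\ell/\Lambda$ is bounded below on this range. Hence $\Theta\le\max(c,\sup_{E\le E_1}|F|/E^q)$ for every $E_2$.

(b) By (5), $\mathcal PE^\sigma\ge\sigma\ell E^\sigma$. So on each bounded range the map $F\mapsto([\![F(E')]\!]+f)/\Lambda$ is a contraction in the norm $\sup|F|/E^\sigma$. The bounds follow as in (a). ∎

**The number of ionizations.** Let $N$ be the total number of pairs and $n(E)=\langle N\rangle$. Let $y$ be the mean number of pairs due to one collision and the cascades of its products. By (A1), $0\le y\le\omega/E_g$. Define

$$\alpha=\int y\,dK_1,\qquad H(E)=\int_\sigma^1E^s\,\frac{g(s)}{2s}\,ds,\qquad g'=-\frac{\chi_0}{2s}\,g .$$

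The pole in (7) makes $g$ equal to $(1-s)^{-1/2}$ times a function analytic at $s=1$. Normalize it by $g\sim2[\pi(1-s)]^{-1/2}$, so that $H=E\ell^{-1/2}[1+O(1/\ell)]$. I assume that dipole collisions ionize, $\alpha>0$.

**Theorem 1.** *There is a constant $C$ such that, with $\hat n=\alpha E+CH$,*

$$n=\hat n+O(E^\sigma),\qquad [\![y]\!]=\mathcal P\hat n+O(\ell E^\sigma).\tag{8}$$

*Proof.* Conditioning on the first collision gives Fowler's equation $\mathcal Pn=[\![y]\!]$. In the first term of (2), $\bar y(W)=n(W)+\text{const}$. Therefore

$$\mathcal Tn:=\mathcal Pn-\int_{E_*/E}^{1/2}m(x)\,n(xE)\,dx=E(\alpha\ell+\text{const})+O(\ell E^\sigma).\tag{9}$$

*Step 1: approximate solutions.* By (3), $\mathcal TE=E(\ell+\text{const})+O(\ell E^\sigma)$. Write $m=x^{-2}+m_1$, where $m_1=O(1/x)$. Integrating the $x^{-2}$ part exactly and using (5) gives, uniformly for $\sigma\le s<1$,

$$\mathcal TE^s=[2s\ell-\chi_0(s)]E^s+\frac{E\,E_*^{s-1}}{s-1}+O(\ell E^\sigma).$$

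Multiply by $g/2s$. The first term becomes $\partial_s(gE^s)$, so integration from $\sigma$ to $b<1$ gives

$$g(b)(E^b-E)+E\Big[g(b)+\int_\sigma^b\frac{g(s)E_*^{s-1}}{2s(s-1)}\,ds\Big]+O(\ell E^\sigma).$$

As $b\to1$ the first term vanishes. In the bracket the two $(1-b)^{-1/2}$ singularities cancel, leaving a finite limit. Thus $\mathcal TH=\text{const}\cdot E+O(\ell E^\sigma)$. For every real $C$, then,

$$\mathcal T(n-\alpha E-CH)=\beta_CE+f_C,\qquad f_C=O(\ell E^\sigma),$$

with $\beta_C$ and $f_C$ affine in $C$.

*Step 2: the remainder.* If $\|r\|=\sup|r|/E^\sigma$ is finite, then

$$\mathcal Tr=\mathcal Pr-\mathcal Ar-E\int_{E_*}^\infty \frac{r\,dW}{W^2},\qquad \mathcal Ar=\int_{E_*/E}^{1/2}m_1r(xE)\,dx-E\int_{E/2}^\infty\frac{r\,dW}{W^2},$$

and $|\mathcal Ar|\le c\|r\|E^\sigma$. Consider the equation $\mathcal Pr=\mathcal Ar+f_C$ on $E>E_1$, with $r=n-\alpha E-CH$ on $E\le E_1$. By Lemma 2(b), its iteration contracts by the factor $c/(\sigma\ln E_1)$. For large $E_1$ it therefore has a unique solution $r_C$ of finite norm, affine in $C$.

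The difference $d_C=n-\alpha E-CH-r_C$ vanishes on $E\le E_1$. Above $E_1$ it obeys

$$\mathcal Td_C=\xi(C)E,\qquad \xi(C)=\beta_C+\int_{E_*}^\infty r_C\,W^{-2}dW .$$

*Step 3: the choice of $C$.* Suppose a locally bounded $d$ vanishes on $E\le E_1$ and obeys $\mathcal Td=0$ above. The integral in $\mathcal Td$ vanishes up to $2E_1$, so $d=0$ there by Lemma 2(b). Repeated doubling gives $d\equiv0$.

If the affine function $\xi$ were constant, this would apply to $d_0-d_1=H+r_1-r_0$. That is impossible, because $H/E^\sigma\to\infty$. Hence $\xi$ has a zero $C$, and there $d_C\equiv0$. Finally, $\mathcal Pr_C=O(\ell E^\sigma)$ gives the second part of (8). ∎

The limiting pair-creation energy $1/\alpha$ is thus that of the dipole collisions alone. For $C\ne0$ it is approached only as $\ell^{-1/2}$.

The constant $C$ does not vanish identically. Take a model in which $K_0$, $K_1$ and $\rho_E$ have only slow products. Above $E_1$, make a part of these collisions, with rate proportional to $\gamma E$, non-ionizing at the same energy loss. This adds a nonzero constant to $\xi$ and so moves its zero.

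**Space-time moments.** Let the impact occur at the origin at $t=0$, and let pair $i$ be created at $(t_i,\mathbf r_i)$. For a monomial $\phi$ of degree $k$ in time and $j$ in space, put

$$X_\phi=\sum_i\phi(t_i,\mathbf r_i),\qquad p(\phi)=1+\tfrac32k+2j .$$

For a list $A=(\phi_1,\phi_2,\dots)$ define $M_A(E,\Omega)=\langle\prod_aX_{\phi_a}\rangle$ and $p_A=\sum_ap(\phi_a)$. The list $(1)$ gives $n$, and every other nonempty list has $p_A\ge2$. By (A1) and (A2), each $M_A$ is locally bounded.

The approximation $\hat M_A$ will be a finite sum of terms $Y_l(\Omega)\int_{p-\delta}^pE^s\mu(ds)$, where $p=p_A$ and $\mu$ is a finite signed measure. Powers below $E^{p-\delta}$ are dropped wherever they arise. Three operations build $\hat M_A$.

The first is *free flight*. The quantity $(DM)_A$ is the sum over $a$ of the moments in which $\phi_a$ is replaced by $(\partial_t+v\Omega\cdot\nabla)\phi_a$.

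The second is *branching*. With a bar for the azimuthal average, put

$$\mathcal B(F,G)=\int_0^{1/2}m\,\overline{F((1-x)E,\Omega')\,G(xE,\Omega'')}\,dx .$$

When the second argument is $\hat n$, use instead

$$\mathcal B(F,\hat n)=FJ+\int_0^{1/2}m\,\big[\overline{F((1-x)E,\Omega')}-F\big]\,\hat n(xE)\,dx,$$

$$J=2\ell E\hat n'(E)-\int_0^{1/2}m\,[\hat n((1-x)E)-\hat n(E)+xE\hat n'(E)]\,dx .$$

By (5) and (8), $[\![y]\!]=J+O(\ell E^\sigma)$.

The third is *inversion*. For $p-\delta\le q\le p$ put

$$R[E^qY_l]=Y_l\int_{p-\delta}^q\frac{E^s\,ds}{a_l(s)}\exp\int_s^q\frac{\chi_l(s')}{a_l(s')}\,ds',\qquad R[\ell E^qY_l]=\frac{E^qY_l+\chi_l(q)R[E^qY_l]}{a_l(q)},\tag{10}$$

and extend $R$ linearly to superpositions.

**Theorem 2.** *Set $\hat M_{(1)}=\hat n$ and, recursively in $p_A$,*

$$\hat M_A=R\Big[\gamma^{-1}(D\hat M)_A+\sum_{A',A''}\mathcal B(\hat M_{A'},\hat M_{A''})\Big],\tag{11}$$

*where the sum runs over ordered divisions of $A$ into two nonempty sublists. Then for every $A$,*

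$$M_A=\hat M_A+O(E^{p_A-\delta}).$$

Up to power corrections, the solid therefore enters only through $n_e$, $I$, $\alpha$, $C$ and, for spatial moments, $\kappa$ and $b_l$.

*Proof.* We use induction on $p=p_A$, starting from Theorem 1. Call a term *small* if it is $O(\ell E^{p-\delta})$.

*Step 1: the exact equation.* Let $U_A$ be the joint moment of the ionizations due to one collision and its products, so that $U_{(1)}=y$. A first flight of duration $\tau$ translates the whole cascade, which acts on the monomials as $e^{\tau D}$. The average over $\tau$ is $(1-D/\gamma\Lambda)^{-1}$, a finite series because $D$ lowers the degree. After the collision, the primary and the products evolve independently. Hence

$$\mathcal PM_A=\gamma^{-1}(DM)_A+[\![U_A]\!]+\sum_{A',A''}[\![M_{A'}(E',\Omega')\,U_{A''}]\!].\tag{12}$$

The slow products have bounded moments, and they cause no ionization unless $\omega\ge E_g$. Expand $U_A$ in the contributions of fast and slow products. The induction hypothesis bounds the mixed terms, giving

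$$U_A=M_A(W,\Omega'')+O(\omega E^{p-2}).$$

Since $[\![\omega]\!]=O(\ell E)$, we may replace $\mathcal PM_A-[\![U_A]\!]$ by $-\mathcal GM_A$ with a small error.

*Step 2: the source.* Since $\gamma^{-1}\propto E^{3/2}$ and $v/\gamma\propto E^2$, replacing $DM$ by $D\hat M$ causes a small error. So does replacing $M_{A'}$ by $\hat M_{A'}$, because $U_{A''}=O(\omega E^{p_{A''}-1})$.

If $p_{A''}\ge2$, then $U_{A''}=\hat M_{A''}(\omega,\Omega'')+O(\omega E^{p_{A''}-1-\delta})$, and this error is also small after summation. What remains is a superposition of terms $E^{s'+s''}[\![f]\!]$. Here $f$ is $(1-x)^{s'}x^{s''}$ times a polynomial in $\sqrt x$, $\sqrt{1-x}$ and $\Omega$, and $s''\ge2-\delta$. Lemma 1 with $\eta=s''-1$ turns the superposition into $\mathcal B$. Each error is $O(\ell E^{s'+1}+\ell E^{s'+s''-\delta})$, which is small.

If $A''=(1)$, put $F=\hat M_{A'}$ and write

$$[\![F(E',\Omega')y]\!]=F[\![y]\!]+[\![(F(E',\Omega')-F)\,y]\!].$$

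The first term is $FJ$ up to a small error. In the second, the azimuthal average of the difference is $O(xE^{p_{A'}})$, while $y=\hat n(\omega)+O(E^\sigma)$. We may therefore replace $y$ by $\hat n(\omega)$. Lemma 1 with $\eta=s''\in[\sigma,1]$ then gives the integral in $\mathcal B(F,\hat n)$.

Thus $-\mathcal GM_A$ equals the argument of $R$ in (11), up to a small term.

*Step 3: inversion.* Apply (6) under the first integral in (10). The integrand becomes

$$\partial_s\Big(E^s\exp\int_s^q\chi_l/a_l\Big).$$

The upper limit gives $E^qY_l$. The lower limit and the error in (6) are small, since $p-\delta>1$. The second formula in (10) then inverts $\ell E^qY_l$, again by (6). So $\mathcal G(M_A-\hat M_A)$ is small, and Lemma 2(a) completes the induction. ∎

**Evolution in time.** Write $\langle t^k\rangle=M_{(t^k)}/n$. For $C=0$, Theorem 2 gives the mean ionization time as

$$\langle t\rangle=\frac{1+O(\epsilon)}{\gamma}\int_0^\delta\frac{e^{-q\ell}\,dq}{5-2q}\,\exp\int_{5/2-q}^{5/2}\frac{\chi_0(s)}{2s}\,ds .\tag{13}$$

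For $C\ne0$ the term $CH$ adds one more quadrature.

In general, each measure $\mu$ consists of a possible atom at $p$ and a density that expands in integer and half-integer powers of $p-s$. The three operations preserve this form. By Watson's lemma, the density $(p-s)^{\nu-1}/\Gamma(\nu)$ represents $E^p\ell^{-\nu}$, and the atom represents $\nu=0$. Inserting these in (10) gives

$$R[E^p\ell^{-\nu}Y_l]=\frac{E^pY_l}{a_l(p)\,\ell^{\nu+1}}\Big[1+\frac{\chi_l(p)+2\nu+2}{a_l(p)\,\ell}+O(\ell^{-2})\Big].\tag{14}$$

Applying (14) $k$ times, we find for any $C$

$$\langle t^k\rangle=\frac{k!}{(\gamma\ell)^k}\prod_{i=1}^k\frac1{2+3i}\;\Big[1+\frac1\ell\sum_{i=1}^k\frac{\chi_0(1+\frac32i)+2i}{2+3i}+O(\ell^{-3/2})\Big].\tag{15}$$

The leading terms are the moments of the known continuous-slowing-down curve

$$\frac{\langle N(t)\rangle}{n}=1-\Big(1-\frac tT\Big)^{2/3},\qquad T=\frac1{3\gamma\ell},\qquad t\le T.$$

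That approximation corresponds to setting $\chi_0=0$. Since $\chi_0(5/2)=11-\frac{29}2\ln2=0.949$, it is already wrong at relative order $1/\ell$.

For diamond take $n_e=1.06$ Å$^{-3}$ and, as a representative value, $I=88$ eV. At 12 keV this gives $\ell=5.07$, $1/\gamma=322$ fs and $T=21$ fs. The first two terms of (15) give $\langle t\rangle\approx14$ fs.

**Fluctuations.** Put $k_s(x)=x^s+(1-x)^s-1$ and $h(x)=-x\ln x-(1-x)\ln(1-x)$. We need two integrals:

$$Q_1=\int_0^{1/2}mh^2dx=5\zeta(2)-4\zeta(3)=3.416,$$

$$Q_2=\int_0^{1/2}mk_{5/2}^2\,dx=14\ln2-\frac{33}4+\frac{7\pi}{128}=1.626 .$$

**Corollary 1.** *As $E\to\infty$,*

$$\operatorname{Var}N=\frac{E^2}{\ell^4}\Big[\frac{Q_1C^2}{16}+o(1)\Big],\qquad \frac{\operatorname{Var}X_t}{\langle X_t\rangle^2}\sim\frac{Q_2}{10\,\ell}.\tag{16}$$

*Proof.* The assumptions persist when $\delta$ is lowered, so take $\delta\le1/3$. For $\phi_1,\phi_2\in\{1,t\}$ put $F_a=\hat M_{(\phi_a)}$ and

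$$V=\hat M_{(\phi_1,\phi_2)}-F_1F_2,\qquad \Delta_a=F_a(E')+U_{(\phi_a)}-F_a(E).$$

The preceding proofs give

$$[\![\Delta_a]\!]=-\gamma^{-1}\hat M_{(\partial_t\phi_a)}+O(\ell E^{p(\phi_a)-\delta}).$$

Up to small terms, they also give

$$-\mathcal G\hat M_{(\phi_1,\phi_2)}=\gamma^{-1}D\hat M+[\![F_1(E')U_{(\phi_2)}+F_2(E')U_{(\phi_1)}]\!],$$

$$\mathcal G(F_1F_2)=[\![F_1(E')F_2(E')+U_{(\phi_1)}U_{(\phi_2)}-F_1F_2]\!].$$

The two brackets add to $[\![(F_1+\Delta_1)(F_2+\Delta_2)-F_1F_2]\!]$. Hence $-\mathcal GV=\gamma^{-1}DV+[\![\Delta_1\Delta_2]\!]$, up to a small term.

Now replace $U_{(\phi_a)}$ by $F_a(\omega)$, so that a power $E^s$ in $F_a$ contributes $E^sk_s(x)$ to $\Delta_a$. For $\omega\ge1$ the error is small, because $\Delta_a=O(\omega E^{p(\phi_a)-1})$ and the change is $O(E^{p(\phi_a)-\delta})$. For $\omega<1$ the product is $O(\omega E^{p-2})$ both before and after the replacement, since $2\sigma>1$.

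Lemma 1 applies to $k_sk_{s'}$ with $\eta\ge1-2\delta\ge\delta$. Inverting as in Step 3 of Theorem 2, we obtain

$$V=R\Big[\gamma^{-1}DV+\iint\mu_1(ds)\,\mu_2(ds')\,E^{s+s'}\int_0^{1/2}mk_sk_{s'}\,dx\Big]+O(E^{p-\delta}),$$

where $\mu_a$ is the measure of $F_a$.

For $\phi_1=\phi_2=1$ the term $\alpha E$ drops out, because $k_1=0$. Near $s=1$ we have $k_s\simeq(1-s)h$, so each factor $CH$ contributes $CEh/(2\ell^{3/2})$. Equation (14) with $p=2$ gives the first formula.

For the pair $(1,t)$ the same estimate gives $V=O(E^{7/2}\ell^{-7/2})$. For $(t,t)$ the term $DV$ is therefore negligible beside the double integral, which is asymptotic to $Q_2\langle X_t\rangle^2$. Equation (14) with $p=5$ gives the second formula. ∎

For $C\neq0$ the Fano factor $\operatorname{Var}N/n$ thus grows as $E/\ell^4$, so the proportionality of Ref. [10] fails asymptotically. This need not conflict with measurements. At 12 keV and 13 eV per pair, the term in (16) adds only about $0.3\,(C/\alpha)^2$ to the Fano factor.

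The timing fluctuation is much larger. Its leading term at 12 keV is 18% r.m.s., whereas the same number of independent ionizations would give less than 2%.

**Spatial distribution of the ionizations.** Let $k$ and $j$ be the total degrees of $A$ in time and space. By (11) and (14),

$$M_A=(\alpha E)^{|A|}(\gamma\ell)^{-k}(v/\gamma\ell)^j\,[c_A(\Omega)+o(1)].$$

Among the branching terms, only $2\ell E\hat n'$ in $J$ survives at this order. With $c_\emptyset=1$, and unit speed in $D$,

$$(2p_A-\kappa\nabla_\Omega^2)\,c_A=(Dc)_A+2\sum_{a:\,\phi_a=1}c_{A\setminus a}.\tag{17}$$

Consider now a single track whose energy fraction obeys $du/dt=-2u^{-1/2}$. It moves at speed $u^{1/2}$, its direction diffuses with generator $\kappa u^{-3/2}\nabla^2_\Omega$, and it deposits ionizations uniformly in $u$. By scaling, its joint moments have the form $u^{p_A}c_A$, and their backward equation is (17).

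The solution of (17) is unique, and the variables of the track are bounded. The rescaled $X_\phi$ therefore converge to those of the track, jointly in law and with all moments. The track is the one described by Lewis's theory [7]. In units of $L=v/(4\gamma\ell)$, and with the impact along $z$,

$$\mathbf r(u)=2\int_u^1w\,\Omega(w)\,dw,\qquad \langle\Omega(w')\mid\Omega(w)\rangle=\Big(\frac{w'}w\Big)^\kappa\Omega(w)\quad(w'<w),$$

and $\langle P_2(\Omega_z(w))\rangle=w^{3\kappa}$. Integration gives the pooled moments

$$\langle z\rangle=\frac2{3+\kappa},\qquad \langle z^2\rangle=\frac8{3(3+\kappa)}\Big(\frac15+\frac2{5+3\kappa}\Big),\qquad\langle\mathbf r^2\rangle=\frac8{5(3+\kappa)}.$$

For carbon, the variances about the pooled centre are $0.0445$ along the impact and $0.0575$ in each transverse direction. The sphericity, $3/2$ times the share of the two smaller eigenvalues, is $0.96$. Ref. [1] found 0.91–0.98 for the pooled electron positions at 90 fs.

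A single cascade has a different shape. Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of the tensor $NX_{r_ar_b}-X_{r_a}X_{r_b}$. This is $N^2$ times the covariance tensor of the ionization sites of one cascade. Define

$$S_1=\frac32\,\frac{\langle\lambda_2+\lambda_3\rangle}{\langle\lambda_1+\lambda_2+\lambda_3\rangle}.$$

**Corollary 2.** *The limit of $S_1$ exists, and*

$$\lim_{E\to\infty}S_1\le\frac{3+22\kappa}{18(9+2\kappa)} .$$

*For carbon the bound is $0.185$.*

*Proof.* The eigenvalues are continuous functions of the $X_\phi$ with polynomial growth, so their rescaled means converge to those of the track. For the track,

$$\Big\langle\Big|\int_0^1f\,\Omega\,dw\Big|^2\Big\rangle=2\int_0^1dw\int_0^wdw'\,f(w)f(w')\,(w'/w)^\kappa .\tag{18}$$

The centre of mass corresponds to $f=2w^2$, and its mean square is $4/[3(3+\kappa)]$. Subtracting this from $\langle\mathbf r^2\rangle$ gives

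$$\langle\lambda_1+\lambda_2+\lambda_3\rangle=\frac4{15(3+\kappa)} .$$

The function $\tau(u)=\frac{10}3(\frac25-u^{3/2})$ has mean zero and variance one on $[0,1]$. Put $\mathbf b=\int_0^1\tau\,\mathbf r\,du$. The Cauchy–Schwarz inequality, applied to the component of $\mathbf r$ along $\mathbf b$, gives $\lambda_1\ge|\mathbf b|^2$. The vector $\mathbf b$ corresponds to $f=\frac83w^2(1-w^{3/2})$, so (18) gives

$$\langle|\mathbf b|^2\rangle=\frac{128}9\Big[\frac1{30(3+\kappa)}-\frac1{45(\frac92+\kappa)}\Big].$$

The largest eigenvalue therefore carries at least the fraction $\frac{16}{27}\frac{15+2\kappa}{9+2\kappa}$ of the mean trace, which is the claim. ∎

In carbon, at least 87% of the mean squared size of a cascade thus lies along its own main axis. Only 35% of the pooled variance comes from the size of individual cascades. The rest comes from the scatter of their centres.

As a check of scale, a 7 keV photon in diamond releases a 6.7 keV electron, for which $T\approx10$ fs and $L\approx360$ nm. The simulated cascading time and range are about 14 fs and 312 nm [5]. Their definitions differ from those of $T$ and $L$.

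## Conclusions

For every model satisfying (A1)–(A4), Eqs. (8), (10) and (11) give the yield and all joint space-time moments of the cascade up to power corrections. The behaviour of the slow carriers enters through only two constants, $\alpha$ and $C$. The solution shows that the pair-creation energy generically converges only as $(\ln E)^{-1/2}$ and that the timing fluctuations decay only logarithmically. It also shows that the near isotropy of the high-energy cloud is a property of pooled cascades and not of single ones.

The results are asymptotic statements about a nonrelativistic model. I have not evaluated the constants in the error terms, so the numbers quoted for diamond are illustrations without certified error bars. With $\ell\approx5$, the leading terms of the corollaries are only rough guides, and no accuracy is claimed near 0.5 keV. I have not checked the tabulated optical models of Ref. [1] against (A2)–(A4). The values of $\alpha$ and $C$ for diamond, and the final temperature and diffusion of the slow carriers, still require a low-energy model.

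## References

[1] B. Ziaja, A. Szöke and J. Hajdu, arXiv:cond-mat/0208515 (2002).

[2] B. Ziaja, R. A. London and J. Hajdu, J. Appl. Phys. **97**, 064905 (2005).

[3] N. Medvedev, Appl. Phys. B **118**, 417 (2015).

[4] V. Lipp, N. Medvedev and B. Ziaja, Proc. SPIE **10236** (2017).

[5] V. Lipp, I. Milov and N. Medvedev, J. Synchrotron Rad. **29**, 323 (2022); values for diamond as quoted in V. Lipp *et al.*, arXiv:2411.02346.

[6] D. O. Nielsen and M. V. Fischetti, arXiv:2610.16949 (2026).

[7] H. W. Lewis, Phys. Rev. **78**, 526 (1950).

[8] L. V. Spencer, Phys. Rev. **98**, 1597 (1955).

[9] U. Fano, Phys. Rev. **72**, 26 (1947); L. V. Spencer and U. Fano, Phys. Rev. **93**, 1172 (1954).

[10] M. Inokuti, D. A. Douthat and A. R. P. Rau, Phys. Rev. A **22**, 445 (1980).

[11] B. Rossi and K. Greisen, Rev. Mod. Phys. **13**, 240 (1941).

[12] L. N. Lipatov, Sov. Phys. JETP **63**, 904 (1986).

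[13] K. B. Winterbon, P. Sigmund and J. B. Sanders, Mat. Fys. Medd. Dan. Vid. Selsk. **37**, No. 14 (1970); J. E. Westmoreland and P. Sigmund, Radiat. Eff. **6**, 187 (1970).

[14] H. Bethe, Ann. Phys. (Leipzig) **5**, 325 (1930); M. Inokuti, Rev. Mod. Phys. **43**, 297 (1971).

[15] Y.-K. Kim and M. E. Rudd, Phys. Rev. A **50**, 3954 (1994).
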